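# Leader election using records: the exact rate of convergence and the structure of the limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer, Kabluchko and Marynych proved that the duration $T(M)$ of their record-based leader election converges, in finite-dimensional distributions, along towers of exponentials. We show that the whole process $(T(m))_{m\ge M}$ approaches its limit in total variation, and that the distance has exact order $1/(M\log M\log\log M\cdots)$. We expand to all orders the law of $T(M)$ and the law of the number of collisions in the Poisson–Dirichlet coalescent. The law of the limiting point process is shown to be equivalent to that of a Poisson process, which settles two conjectures of these authors. The limiting probabilities, for which they sought an analytic expression, turn out to be infinitely differentiable but nowhere analytic. All results hold for every parameter $\theta>0$.

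## 1 Introduction

Alsmeyer, Kabluchko and Marynych [1] introduced the following procedure in order to count collisions in the Poisson–Dirichlet coalescent (Section 3). Fix $\theta>0$ and put
$$x_j:=1+(j-1)/\theta,\qquad j\in\mathbb N.$$
Players $1,2,3,\dots$ stand in a row. In each round the player with current number $j$ survives with probability $1/x_j$, independently of everything else, and the survivors are renumbered from left to right. For $\theta=1$ the survivors are distributed as the record holders of an iid sample.

Let $K^{(n)}(m)$ count the survivors among the first $m$ participants of round $n$. Let $K$ be a generic copy, and $q_m:=\mathbb P\{K(m)=m\}=\prod_{j\le m}x_j^{-1}$. We study:

- $N_m^{(n)}:=K^{(n)}(N_m^{(n-1)})$, where $N^{(0)}_m:=m$, the number of players among $1,\dots,m$ left after $n$ rounds;
- $S_k^{(n)}$, the original label of the $k$-th player left after $n$ rounds;
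- $T(m):=\min\{n\ge0:N_m^{(n)}=1\}$, the duration of the election;
- $T_0(m):=\#\{n\ge1:N_m^{(n)}<N_m^{(n-1)}\}$, the number of conclusive rounds.

Let $E(x):=e^{x-1}$ and $L(x):=1+\log x$. These are mutually inverse maps of $[1,\infty)$, and we write $E_n=L_{-n}$, $n\in\mathbb Z$, for the iterates of $E$.

For $\theta=1$, the main theorem of [1] (Theorem 2.2, in the numbering of the arXiv version) gives convergence of the finite-dimensional distributions of $(T([E_n(\rho)])-n)_{\rho>1}$ to those of a process $T^*$. Similar theorems are proved there for $T_0$, and for $(L_n(S_k^{(n)}))_k$ with a limit $(S_k^*)_k$. No rates are stated, and an extension to $\theta\neq1$ is only sketched. The authors conjecture that $S_1^*<S_2^*<\cdots$ and that $(S_2^*,\dots,S_m^*)$ has a density. They also ask for an analytic expression for $\mathbb P\{T^*(\rho)=k\}$. We know of no later progress on these points.

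When a fixed proportion of the players survives each round, convergence in total variation and Wasserstein distance was proved by Janson, Lavault and Louchard [7]. Other related elections are treated in [2, 3, 5]. These results do not cover the present model, where about $\theta\log m$ out of $m$ players survive.

## 2 Main results

We first describe the limit. Let $\mathcal S$ be the set of sequences $1=X_1<X_2<\cdots\to\infty$. Let $\mathsf P$ be the law on $\mathcal S$ of the point $1$ followed by a Poisson process of rate $\theta$ on $(1,\infty)$. Let $\mathcal R$ be the Markov kernel that keeps each $X_j$ independently with probability $1/x_j$ and applies $L$ to the points kept. By Theorem 2.4 below, $\mathsf P\mathcal R^n$ converges to an $\mathcal R$-invariant law $\mathsf P^*$.

Let $(S^*_{n,\cdot})_{n\in\mathbb Z}$ be the corresponding stationary chain, whose $n$-th step uses $K^{(n)}$. Put
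$$N_n^*(x):=\#\{k:S^*_{n,k}\le L_n(x)\},\qquad N^*:=N_0^*,\qquad S_k^*:=S^*_{0,k}.$$
Then $N_n^*=K^{(n)}\circ N^*_{n-1}$ and $N_n^*\overset d=N^*\circ L_n$. For $x>1$ define, as in [1],
$$T^*(x):=\min\{n\in\mathbb Z:N_n^*(x)=1\},\qquad T_0^*(x):=T^*(x)-\#\{n\le T^*(x):N_n^*(x)=N^*_{n-1}(x)\}.$$
Throughout, $(\tau,\tau^*)$ stands for either $(T,T^*)$ or $(T_0,T_0^*)$. Stationarity gives
$$(\tau^*(E(x)))_{x>1}\overset d=(\tau^*(x)+1)_{x>1}.\tag{1}$$
The letters $c,C$ denote positive constants that may change from line to line.

### 2.1 The duration of the election

For $x\ge2$, let $n_x$ be the integer for which $\rho_x:=L_{n_x}(x)$ lies in $[2,e)$. Set
$$\omega(x):=L_{n_x}'(x)=\prod_{0\le i<n_x}\frac1{L_i(x)}\ \asymp\ \frac1{x\,\log x\,\log\log x\cdots}.$$
The last product includes all factors that are at least $e$ (Lemma 5.1). Put $\omega:=1$ on $[1,2)$.

**Theorem 2.1.** *For all sufficiently large $M$,*
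$$c\,\omega(M)\le d_{TV}\big(\tau(M),\tau^*(x_M)\big)\le d_{TV}\big((\tau(m))_{m\ge M},(\tau^*(x_m))_{m\ge M}\big)\le C\,\omega(M).$$
*Moreover,*
$$d_{TV}\big((N_m^{(n)})_{n\ge1,\,m\ge M},\ (N_n^*(x_m))_{n\ge1,\,m\ge M}\big)\le C/M.\tag{2}$$

For the marginals we can identify the constant and all further terms. Let $\pi(x)$ be the law of $\tau^*(x)$, let $\mathcal D:=x\,d/dx$, and put
$$\kappa:=1-\theta\big(\log\theta-\Gamma'(\theta)/\Gamma(\theta)\big).$$
The classical bounds $\frac1{2\theta}<\log\theta-\Gamma'(\theta)/\Gamma(\theta)<\frac1\theta$ give $0<\kappa<\frac12$. For $\theta=1$, $\kappa=1-\gamma$, where $\gamma$ is Euler's constant. For a signed measure $\mu$ on $\mathbb Z$ of mass zero, let $\|\mu\|_W:=\sum_k|\mu((-\infty,k])|$. This is the Wasserstein norm, and $\|\mu\|_1\le2\|\mu\|_W$.

**Theorem 2.2.** *The map $\pi$ is $C^\infty$ on $(1,\infty)$ with respect to $\|\cdot\|_W$, and $\pi'$ never vanishes. There are polynomials $R_0=1$, $R_1(z)=(\frac12+\kappa)z-\frac12z^2$, $R_2,\dots$, depending only on $\theta$, such that for all $J\in\mathbb N$ and $\varepsilon>0$, with $x=x_M$,*
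$$\Big\|\mathrm{Law}(\tau(M))-\sum_{i<J}(\theta x)^{-i}R_i(\mathcal D)\pi(x)\Big\|_W=O(M^{-J+\varepsilon}).\tag{3}$$
*In particular,*
$$\Big\|\mathrm{Law}(\tau(M)-n_x)-\pi(\rho_x)-\frac{1+2\kappa}{2\theta}\,\omega(x)\,\pi'(\rho_x)\Big\|_W=O\Big(\frac{\omega(M)}{\log M}\Big).\tag{4}$$

Let $m_n(\rho):=\max\{m:x_m\le E_n(\rho)\}$, which equals $[E_n(\rho)]$ when $\theta=1$. Part (b) below contains the main theorem of [1], where only $M_1$-convergence was noted.

**Corollary 2.3.** *(a) There is a coupling in which almost surely $\tau(m)=\tau^*(x_m)$ for all large $m$.*

*(b) As $n\to\infty$, $(\tau(m_n(\rho))-n)_\rho$ converges weakly to $(\tau^*(\rho))_\rho$ in the $J_1$-topology, on every compact subinterval of $(1,\infty)$.*

### 2.2 The positions of the survivors

**Theorem 2.4.** *The laws $\mathsf P\mathcal R^n$ converge geometrically fast in total variation to a law $\mathsf P^*$. The laws $\mathsf P^*$ and $\mathsf P$ are mutually absolutely continuous. The finite-dimensional distributions of $(L_n(x_{S_k^{(n)}}))_k$ converge to those of $(S_k^*)_k$.*

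The last assertion shows that for $\theta=1$ our limit objects are those of [1]. Both conjectures follow: $1=S_1^*<S_2^*<\cdots$ almost surely, and $(S_2^*,\dots,S_m^*)$ has a density. This density is positive almost everywhere on $\{1<s_2<\dots<s_m\}$.

### 2.3 The regularity of the limit laws

**Theorem 2.5.** *Let $h:\mathbb N\to\mathbb R$ be bounded and nonconstant. Then $\rho\mapsto\mathbb Eh(N^*(\rho))$ is $C^\infty$ on $(1,\infty)$ and is analytic at no point. The same holds for $\rho\mapsto\mathbb P\{T^*(\rho)=k\}$, $k\in\mathbb Z$, and for the distribution function of $S_k^*$, $k\ge2$.*

So the question in [1, Remark 2.5] has a negative answer for any expression that is analytic on some interval. A rapidly convergent series does exist; see (7). We do not prove non-analyticity for $T_0^*$.

## 3 The Poisson–Dirichlet coalescent

Let $X_\theta(M)$ be the number of collisions in the Poisson–Dirichlet coalescent with parameter $\theta$ and $M$ initial blocks. Simultaneous mergers count once. By Möhle [10, p. 2170], the number of blocks jumps from $m$ to $k<m$ with probability $\mathbb P\{K(m)=k\mid K(m)<m\}$. Hence $X_\theta(M)\overset d=T_0(M)$, as observed in [1].

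Marynych [9] proved a law of large numbers for $X_\theta(M)$, and [1] found the subsequential limits for $\theta=1$. Theorem 2.2 immediately gives the following.

**Theorem 3.1.** *Let $\theta>0$, let $\pi(\rho)$ be the law of $T_0^*(\rho)$, and let $\bar\pi(\rho)$ be its mean. The law of $X_\theta(M)$ has the expansion (3). With $x=x_M$,*
$$d_{TV}\big(X_\theta(M)-n_x,\,T_0^*(\rho_x)\big)=\Big(\frac{1+2\kappa}{4\theta}\|\pi'(\rho_x)\|_1+O\Big(\frac1{\log M}\Big)\Big)\omega(x)\asymp\omega(M),$$
$$\mathbb EX_\theta(M)=n_x+\bar\pi(\rho_x)+\Big(\frac{1+2\kappa}{2\theta}\bar\pi'(\rho_x)+O\Big(\frac1{\log M}\Big)\Big)\omega(x).$$

## 4 The proofs ...

### 4.1 ... of Theorem 2.4

The idea is to compare $\mathcal R$ with the kernel $\mathcal U$ that keeps $X_j$ with probability $1/X_j$ and then applies $L$. The thinning and mapping theorems for Poisson processes give $\mathsf P\mathcal U=\mathsf P$.

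For a law $\mu$ on $\mathcal S$, let $\mu^{[x]}$ be the law obtained by replacing the points beyond $x$ with an independent Poisson process of rate $\theta$. Write $N(t)$ for the number of points in $[1,t]$.

**Lemma 4.1.** *If $x\ge2$ and $\mathbb E(N(x)-\theta x)^4\le C_0x^2$ under $\mu$, then*
$$d_{TV}\big(\mu^{[x]}\mathcal R,(\mu\mathcal R)^{[L(x)]}\big)\le Cx^{-1/2},$$
*where $C$ depends only on $C_0$ and $\theta$.*

*Proof.* Start from $\mu^{[x]}$. If the points $X_j>x$ are kept with probability $1/X_j$ instead of $1/x_j$, the output has law $(\mu\mathcal R)^{[L(x)]}$. Couple the two thinnings through common uniform variables. By the Mecke formula, they differ with probability at most
$$\theta\int_x^\infty\mathbb E\Big|\frac1{1+N(t)/\theta}-\frac1t\Big|\,dt .$$
We have $\mathbb E(N(t)-\theta t)^4\le Ct^2$ for $t\ge x$. Splitting according to whether $N(t)\ge\theta t/2$ shows that the integrand is $O(t^{-3/2})$. ∎

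**Step 1: convergence.** Let $\epsilon(j)$ be the total variation distance between the laws of $(X_i)_{i\ge j}$ under $\mathsf P$ and under $\mathsf P\mathcal R$. By Lemma 4.1 we may replace $\mathsf P\mathcal R$ by $(\mathsf P\mathcal R)^{[L(j)]}$ at a cost $O(j^{-1/2})$.

Under the latter law, $k:=N(L(j))$ has mean $O(\log j)$. Given $k\le j/2$, we have $X_j=L(j)+G_{j-k}/\theta$, where $G_i$ denotes a gamma variable of shape $i$. Under $\mathsf P$, $X_j\overset d=1+(G_{j-k}+G'_{k-1})/\theta$ with independent summands. In both cases the later spacings are iid exponential.

The density of $G_{j-k}$ is unimodal and bounded by $Cj^{-1/2}$. A shift by $t$ therefore moves its law by at most $C|t|j^{-1/2}$ in total variation. Hence $\epsilon(j)\le Cj^{-1/2}\log j\le Cj^{-1/3}$.

Now $n$ steps of $\mathcal R$ turn $X$ into $(L_n(X_{S_k^{(n)}}))_k$, with $S^{(n)}$ independent of $X$. So
$$d_{TV}(\mathsf P\mathcal R^{n+1},\mathsf P\mathcal R^n)\le\mathbb E\,\epsilon(S_2^{(n)}).$$
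Let $\nu^{(i)}(k)$ be the current number of the $k$-th survivor of round $i$. Then $S_2^{(n)}=\nu^{(1)}\circ\dots\circ\nu^{(n)}(2)$. The numbers $\mathbb E(k/\nu^{(1)}(k))^{1/3}$, $k\ge2$, are less than $1$ and tend to $0$, so their supremum $\alpha$ is less than $1$. Thus $\mathbb E(S_2^{(n)})^{-1/3}\le\alpha^n$. The limit $\mathsf P^*$ therefore exists, is approached geometrically fast, and is $\mathcal R$-invariant.

**Step 2: $\mathsf P^*\ll\mathsf P$.** Under $\mathsf P$, almost surely $X_j-x_j=O(j^{2/3})$, so $\sum_jj\,(x_j^{-1}-X_j^{-1})^2<\infty$. By Kakutani's theorem on product measures, $\mathcal R(X,\cdot)$ and $\mathcal U(X,\cdot)$ are equivalent for $\mathsf P$-almost every $X$. Since $\mathsf P\mathcal U=\mathsf P$, the relation $\mu\ll\mathsf P$ implies $\mu\mathcal R\ll\mathsf P$. By induction and Step 1, $\mathsf P^*\ll\mathsf P$.

**Step 3: $\mathsf P\ll\mathsf P^*$.** Let $B:=\{d\mathsf P^*/d\mathsf P>0\}$. Invariance gives $\mathcal R(X,B)=1$, and hence $\mathcal U(X,B)=1$, for $\mathsf P$-almost every $X\in B$. So $\mathcal U^n\mathbf 1_B\ge\mathbf 1_B$ almost everywhere.

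The kernel $\mathcal U^n$ keeps $X_j$ with probability $L_n'(X_j)$ and applies $L_n$. Let $F(X)=\prod_{j\ge2}(1-g(X_j))$, where $0\le g\le1$ has compact support in $(1,\infty)$. Under $\mathsf P$, the function $\mathcal U^nF$ has mean $\mathsf P(F)=\exp(-\theta\int g)$ and second moment
$$\exp\Big(-2\theta\int g+\theta\int g^2/E_n'\Big)\longrightarrow\mathsf P(F)^2 .$$
So $\mathcal U^nF\to\mathsf P(F)$ in $L^2(\mathsf P)$. Such $F$ span a dense subspace, and $\mathcal U$ is a contraction. Hence $\mathcal U^n\mathbf 1_B\to\mathsf P(B)$. As $\mathsf P(B)>0$, this forces $\mathsf P(B)=1$.

The last assertion of the theorem is proved at the end of Section 4.4 and is not used before. ∎

### 4.2 ... of an expansion for the law of $N^*$

We identify a signed measure $f$ on $\mathbb N$ with $f(s)=\sum_kf_ks^k$, and always write $z=\theta(s-1)$. Fix $\varepsilon\in(0,1/4)$ with $2\theta+\varepsilon\notin\mathbb Z$. Then $z\notin\mathbb Z$ on the circle $|s|=r':=1+\varepsilon/\theta$. Fix $r\in(1,r')$ and put
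$$\|f\|:=\sum_k|f_k|r^k\le C\max_{|s|=r'}|f(s)|.$$

Let $Q$ be the transition matrix whose $j$-th row is the law of $K(j)$:
$$Q_j(s)=\frac{\Gamma(\theta)}{\Gamma(\theta+z)}\,\frac{\Gamma(j+\theta+z)}{\Gamma(j+\theta)}.$$
Since $K(j)\le j$, the map $f\mapsto fQ$ is a contraction. Define
$$H(y)=H(y,s):=A(z)e^{z(y-1)},\qquad A(z):=\theta^z\,\Gamma(\theta)/\Gamma(\theta+z).$$
Multiplying $H$ by $z$ is the same as applying $\partial_y$. Every derivative of $H$ has norm $O(e^{\varepsilon y})$.

In what follows, $x=E(y)$ and $\lambda=\theta x$. We write $F\approx\sum_i\lambda^{-i}c_i(z)H(y)$, with polynomials $c_i$, if for every $J$ the remainder after $J$ terms has norm $O(x^{-J+\varepsilon})$. The expansion is *differentiable* if all $y$-derivatives of the remainders satisfy the same bound.

For $x=x_M$ we have $M+\theta=\lambda+1$. Stirling's series therefore gives
$$Q_M\approx\sum_i\lambda^{-i}d_i(z)H(y),\qquad d_0=1,\quad d_1(z)=z(z+1)/2.\tag{5}$$

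**Lemma 4.2.** *Let $F(x,s)=\tilde A(z)e^{z(x-1)}$, where $\tilde A$ is entire, $\tilde A(0)=1$ and $\tilde A(-\theta)=0$. Then there is a differentiable expansion $F(x)Q\approx\sum_i\lambda^{-i}c_i(z)H(y)$, with $c_0=1$ and $c_1(z)=z(z-1+\theta\tilde A'(0))$.*

*Proof.* For $\operatorname{Re}(j+\theta+z)>0$, the loop form of the beta integral reads
$$\frac{\Gamma(j+\theta+z)}{\Gamma(j+\theta)}=\frac{\Gamma(1+z)}{2\pi i}\int_0^{(1+)}t^{j+\theta+z-1}(t-1)^{-z-1}\,dt .$$
Start and end the loop at $1/2$ instead of $0$. The resulting formula for $Q_j(s)$ has error $O(2^{-j})$, uniformly on $|s|=r'$. This holds trivially also for the finitely many $j$ that were excluded. Cauchy's inequality on $|t|=2/3$ gives $\sum_j|\partial_x^mF_j(x)|2^{-j}=O(e^{-\theta x/3})$.

Sum over $j$ and put $t=1+u$. Up to an error that is exponentially small in $x$, together with all its derivatives,
$$(F(x)Q)(s)=\frac{\Gamma(\theta)\Gamma(1+z)}{\Gamma(\theta+z)\,2\pi i}\int_{-1/2}^{(0+)}e^{\lambda u}u^{-z-1}\,\tilde A(\theta u)e^{-\theta u}(1+u)^{\theta+z-1}\,du .$$
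Expand the last three factors as $\sum_ib_i(z)u^i$, so that $b_0=1$ and $b_1=z-1+\theta\tilde A'(0)$. Watson's lemma for loop integrals [12, Ch. 4, §5] replaces $\frac1{2\pi i}\int e^{\lambda u}u^{i-z-1}du$ by $\lambda^{z-i}/\Gamma(1+z-i)$, uniformly in $z$. This gives the expansion, with $c_i=b_i\cdot z(z-1)\cdots(z-i+1)$. Differentiating under the integral produces integrals of the same form, so the expansion is differentiable. ∎

**Proposition 4.3.** *The law $p(y)$ of $N^*(y)$ is a $C^\infty$ function of $y>1$ and satisfies $p(y)=p(E(y))Q$. It has a differentiable expansion*
$$p(y)\approx\sum_i\lambda^{-i}c_i(z)H(y),\qquad c_0=1,\quad c_1(z)=z(z-\kappa).\tag{6}$$

*Proof.* The identity follows from the invariance of $\mathsf P^*$. Under $\mathsf P$, the count $N(x)$ has generating function $F(x,s)=se^{z(x-1)}$. Theorem 2.4 and Lemma 4.2 give
$$p(y)=\lim_nF(E_{n+1}(y))Q^{n+1}=\lim_nH(E_n(y))Q^n.$$
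Thus
$$p(y)=H(y)+\sum_{n\ge0}G(E_n(y))\,Q^n,\qquad G(y):=H(E(y))Q-H(y).\tag{7}$$
Apply Lemma 4.2 with $\tilde A=A$, noting that $\theta A'(0)=1-\kappa$. It shows that $H+G$ has the expansion (6). In particular, all derivatives of $G$ are $O(e^{-y/2})$. By Lemma 5.2, the terms with $n\ge1$ have a smooth sum whose derivatives are all $O(e^{-cx})$. ∎

In particular, $\|p^{(m)}(y)-H^{(m)}(y)\|=O(e^{-y/2})$ for each $m$. For $y\ge2$ and all sufficiently small $|t|$, this yields
$$\mathbb EN^*(y)=\theta y+O(1),\qquad\mathbb Ee^{t(N^*(y)-\theta y)}\le Ce^{Ct^2y},\qquad\sum_j|p_j^{(m)}(y)|\,q_j=O(e^{-cy}).\tag{8}$$
For the last bound, use $q_j\le C2^{-j}$ and Cauchy's inequality for $H^{(m)}$ on $|s|=2/3$. The second bound gives $\mathbb E(N^*(y)-\theta y)^4=O(y^2)$ and exponential tail estimates.

### 4.3 ... of Theorem 2.2

The argument is in the spirit of de-Poissonization [6], with $N^*$ in place of a Poisson process. Let $\ell_j$ be the law of $\tau(j)$, let $\mathcal Kf:=\sum_jf_j\ell_j$, and let $\sigma$ shift measures on $\mathbb Z$ by $+1$. Until the election ends, each round is conclusive with probability at least $1-q_2$. So $\mathbb E\tau(j)\le Cj$, and $\|\mathcal Kf\|_W\le C\|f\|$ whenever $f$ has mass zero.

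**Step 1: smoothness.** Let $\tau'$ be the copy of $\tau$ built from rounds $2,3,\dots$. Then
$$\tau(m)=1+\tau'(K^{(1)}(m))\quad\text{unless }K^{(1)}(m)=m,\tag{9}$$
$$\tau^*(x)=1+\tau'(N_1^*(x))\quad\text{unless }N_n^*(x)=N_{n-1}^*(x)\text{ for some }n\le1.\tag{10}$$
Both exceptional events shrink as $m$ and $x$ increase. On the first, the two sides of (9) differ by at most $1$, so
$$\|\ell_j-\sigma\mathcal KQ_j\|_W\le q_j.\tag{11}$$
By (8), the second has probability at most $\sum_{i\ge0}\mathbb E\,q_{N^*(E_i(x))}=O(e^{-cx})$. Convergence of this series also shows that $T_0^*$ is finite.

By (1) and (10), $\pi(y)=\lim_n\sigma^{-n}\mathcal Kp(E_n(y))$ in $\ell^1$. Telescoping gives
$$\pi(y)=\mathcal Kp(y)+\sum_{n\ge1}\sigma^{-n}G_1(E_n(y)),\qquad G_1(t):=\sum_jp_j(t)\,(\ell_j-\sigma\mathcal KQ_j).$$
By (8), (11) and Lemma 5.2, $\pi$ is smooth in $\|\cdot\|_W$, and
$$\pi(x)=\sigma\pi(y)=\sigma\mathcal Kp(y)+O(e^{-cx}),\qquad y=L(x).\tag{12}$$
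This estimate also holds for all derivatives. Since $\partial_y=\mathcal D$, we get $\|\mathcal D^i\pi(x)\|_W=O(x^\varepsilon)$ for $i\ge1$.

**Step 2: the expansion.** By (6), $\partial_y^kp$ has an expansion with leading term $z^kH$. We may therefore remove the terms of (5) one at a time. If the expansion of $Q_M-\sum_{i<J}\lambda^{-i}R_i(\partial_y)p(y)$ begins with $\lambda^{-J}R(z)H$, put $R_J:=R$. Then $R_0=1$ and $R_1=d_1-c_1$, which is the stated polynomial. Comparing masses gives $R_i(0)=0$ for $i\ge1$. Applying $\sigma\mathcal K$ and using (11) and (12) yields (3).

Next, (1) gives $\pi(x)=\sigma^n\pi(L_{n-1}(y))$ with $n=n_x$. By Lemma 5.1(b),
$$\mathcal D\pi(x)=x\omega(x)\,\sigma^n\pi'(\rho_x),\qquad\|\mathcal D^2\pi(x)\|_W=O(x\omega(x)/y).$$
Now (4) follows from (3) with $J=2$ and Lemma 5.1(c).

**Step 3: the derivative does not vanish.** As in [7], consider $u(k):=\mathbb E\tau(k+1)-\mathbb E\tau(k)$. It is nonnegative because $\tau$ is nondecreasing. Let $\bar\pi(x):=\mathbb E\tau^*(x)$. Take means in (3) with $J=2$ and subtract consecutive values. Since $\mathcal D^i\bar\pi=O(x^\varepsilon)$ for $i\ge1$,
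$$u(k)=\theta^{-1}\bar\pi'(x)+O(k^{-2+\varepsilon})\qquad\text{whenever }|x-x_k|\le1/\theta.\tag{13}$$
Since $\bar\pi'(x)=\omega(x)\bar\pi'(\rho_x)$, this gives
$$u(k)\le C\omega(k).\tag{14}$$

For a lower bound, note that $\mathbb E\tau(k)=\mathbb E\tau'(K(k))+1-\eta_k$. Here $\eta_k=\mathbf 1\{k=1\}$ for $T$, and $\eta_k=q_k$ for $T_0$. In both cases $\eta_k$ is nonincreasing, so
$$u(k)\ge x_{k+1}^{-1}\,\mathbb E\,u(K(k)).$$
As $u(1)>0$, all $u(k)$ are positive.

Fix $\rho>1$, and put $t_n:=E_n(\rho)$ and $I_n:=\{k:|x_k-t_n|\le t_n^{2/3}\}$. For $k\in I_{n+1}$, the variable $x_{K(k)}$ has mean $t_n+O(1)$ and variance $O(t_n)$. By Chebyshev's inequality,
$$\min_{I_{n+1}}u\ge t_{n+1}^{-1}\big(1-Ct_n^{-1/3}\big)\min_{I_n}u .$$
Hence $\min_{I_n}u\ge c/(t_1\cdots t_n)=c/E_n'(\rho)$ for large $n$. Apply (13) at $x=t_n$, where $\bar\pi'(t_n)=\bar\pi'(\rho)/E_n'(\rho)$. The error term is $o(1/E_n'(\rho))$ by Lemma 5.1(a). So $\bar\pi'(\rho)>0$, and thus $\pi'(\rho)\ne0$. ∎

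### 4.4 ... of Theorem 2.1 and Corollary 2.3

The lower bound follows from (4), because $\|\pi'\|_1$ is continuous and positive on $[2,e]$. The middle inequality is trivial. The upper bounds rest on two lemmas.

**Lemma 4.4.** $\delta(y):=d_{TV}(\mathsf P^*,\mathsf P^{*[y]})=O(e^{-y/2})$.

*Proof.* The density of $\mathsf P^{*[y]}$ with respect to $\mathsf P$ is the conditional expectation of $d\mathsf P^*/d\mathsf P$ given the points in $[1,y]$. By martingale convergence, $\delta(y)\to0$. Invariance, (8) and Lemma 4.1 give $\delta(y)\le\delta(E(y))+CE(y)^{-1/2}$. Iterate this inequality. ∎

Let $Z:=(K(m))_{m\ge M}$ and $Z^*:=(K(N^*(x_m)))_{m\ge M}$, with $K$ independent of $N^*$.

**Lemma 4.5.** *Let $v:\mathbb N\to(0,1]$ be nonincreasing. Put $\bar v:=\mathbb Ev(K(\lceil M/2\rceil))$ and $w(\zeta):=v(\zeta_M)(1+\zeta_{2M}-\zeta_M)$. Then*
$$\int(w\wedge1)\,d\big|\mathrm{Law}(Z)-\mathrm{Law}(Z^*)\big|\le C\bar v/M+Ce^{-cM}.$$

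*Proof.* We use a version of the classical representation of these Bernoulli trials by record values; see [11]. Let $B_1,B_2,\dots$ be iid $\mathrm{Beta}(\theta,1)$. For $b>0$, let $Y_b$ start at $0$ and jump from $i$ to $i+1$ at rate $bB_1\cdots B_i$. Let $\Pi$ be a unit-rate Poisson process.

1. If $b$ has the $\mathrm{Beta}(\theta,j)$ density $\beta_j$, then $Y_b\overset d=K(j+\Pi(\cdot))-K(j)$.
2. If $b$ has the gamma density $\chi_M$ with shape $\theta$ and rate $M$, then $Y_b$ is a Poisson process of intensity $\theta\,dt/(M+t)$.

For the first fact, view $Y_b$ as $\Pi$ thinned with the current rate. A $\mathrm{Beta}(\theta,i)$ rate has mean $1/x_{i+1}$. After a failure its conditional law is $\mathrm{Beta}(\theta,i+1)$. After a success it is $\mathrm{Beta}(\theta+1,i)$, and multiplication by the next $B$ turns this into $\mathrm{Beta}(\theta,i+1)$ too. The same computation proves the second fact: given the past, the rate at time $t$ has density $\chi_{M+t}$.

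Let $\mathcal G$ be the kernel sending $(k,b)$ to the law of $(k+Y_b(m-M))_{m\ge M}$. Since $\mathbb EY_b(M)\le Mb$, every signed measure $\Lambda$ satisfies
$$\int w\,d|\Lambda\mathcal G|\le[\Lambda]:=\int v(k)(1+Mb)\,|\Lambda|(dk,db).$$
Put $\Lambda_j:=Q_j\otimes\beta_j$ and $N:=N^*(x_M)$. By Lemma 4.4 and the first fact, $\mathrm{Law}(Z^*)$ is within $O(e^{-cM})$ of $(\mathbb E\Lambda_N)\mathcal G$ in total variation. At the same cost, we reset $N$ to $M$ when $N\notin[M/2,2M]$. By (8), we still have $\mathbb EN=M+O(1)$ and $\mathbb E(N-M)^2=O(M)$. Three comparisons remain.

First, the differences in $j$ are
$$\Delta Q_j=x_{j+1}^{-1}(s-1)Q_j,\qquad\Delta\beta_j=\big((1+\theta/j)(1-b)-1\big)\beta_j .$$
Multiplication by $s$ does not increase the $v$-weighted norm, and $\int b^i\beta_j(b)\,db=O(j^{-i})$. Hence $[\Delta\Lambda_j]\le C\bar v/M$ and $[\Delta^2\Lambda_j]\le C\bar v/M^2$ for $M/2\le j\le2M$. Taylor's formula for differences gives
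$$[\mathbb E\Lambda_N-\Lambda_M]\le C\bar v\,\big(|\mathbb EN-M|/M+\mathbb E(N-M)^2/M^2\big)\le C\bar v/M .$$

Second, $\beta_M/\chi_M=1+O(M^{-1}+b+Mb^2)$ for $b\le M^{-1/2}$. The range $b>M^{-1/2}$ has weighted mass $O(e^{-\sqrt M/2})$ under both densities. So $[\Lambda_M-Q_M\otimes\chi_M]\le C\bar v/M$.

Third, by the second fact, $(Q_M\otimes\chi_M)\mathcal G$ is the law of $Z$ with its Bernoulli increments $\xi_m$, $m>M$, replaced by independent Poisson variables $\xi_m'$ of mean $\theta\log\frac m{m-1}$. Couple the pairs independently so that
$$\mathbb E\big[(1+\xi_m+\xi_m')\mathbf 1\{\xi_m\ne\xi_m'\}\big]=O(m^{-2}).$$
The other increments up to $2M$ have total mean $O(1)$, and all increments are independent of $K(M)$. So the $w$-weighted distance between the two laws is at most $C\bar v\sum_{m>M}m^{-2}\le C\bar v/M$. ∎

*Proof of the upper bounds in Theorem 2.1.* Taking $v=1$ gives $d_{TV}(Z,Z^*)\le C/M$. This proves (2), because the later rounds act in the same way on $Z$ and $Z^*$.

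By (9) and (10), up to an error $O(e^{-cM})$ it remains to bound
$$D_M:=d_{TV}\big((\tau'(Z_m))_{m\ge M},(\tau'(Z_m^*))_{m\ge M}\big),$$
with $\tau'$ independent of $Z$ and $Z^*$. We already know that $D_M\to0$.

Let $\Phi$ be a function of paths $(t_m)_{m\ge M}$ with values in $[0,1]$. Put $\Phi^\circ(t):=\Phi((t_{m\vee2M})_{m\ge M})$. The two expectations of $\Phi^\circ$ differ by at most $D_{2M}$. On monotone paths, $\Phi=\Phi^\circ$ unless $t_M\ne t_{2M}$. By (14), for every fixed nondecreasing sequence $\zeta$,
$$\mathbb P\{\tau'(\zeta_M)\ne\tau'(\zeta_{2M})\}\le1\wedge\sum_{k=\zeta_M}^{\zeta_{2M}-1}u(k)\le C\,(w(\zeta)\wedge1),$$
where $w$ is formed with $v=\omega$. For this $v$, Chernoff's bound and Lemma 5.1(c) give
$$\bar v\le\omega(\tfrac\theta2\log M)+CM^{-c}\le CM\omega(M).$$
Lemma 4.5 now yields $D_M\le D_{2M}+C\omega(M)$. Since $x\omega(x)$ is eventually nonincreasing,
$$D_M\le C\sum_{i\ge0}\omega(2^iM)\le2C\omega(M).\qquad∎$$

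*Proof of Corollary 2.3.* By Goldstein's theorem [4], two random sequences can be coupled so that, for every $M$, the probability that they differ at some index $m\ge M$ equals the total variation distance of those tails. This gives (a).

For (b), Theorem 2.1 and (1) allow us to replace the process by $\tau^*(L_n(x_{m_n(\rho)}))$. This is the discretization of $\tau^*$ on a grid whose mesh tends to zero on compact sets. On a compact interval, $\tau^*$ is almost surely a right-continuous step function with no jump at the endpoints. Hence the discretizations converge to it in $J_1$. ∎

*End of the proof of Theorem 2.4.* We have $\{L_n(x_{S_k^{(n)}})\le\rho\}=\{N^{(n)}_{m_n(\rho)}\ge k\}$. By (2), finitely many such events have, up to $o(1)$, the same joint law as the events $\{S_k^*\le L_n(x_{m_n(\rho)})\}$. Finally, $L_n(x_{m_n(\rho)})\to\rho$, and $S_k^*$ has no atoms for $k\ge2$. ∎

### 4.5 ... of Theorem 2.5

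Let $\varphi(\rho):=\mathbb Eh(N^*(\rho))$, which is smooth by Proposition 4.3. Put $h_n:=Q^nh$ and
$$g_n(y):=\sum_kp_k(y)h_n(k)=\varphi(L_n(y)),\qquad U_n(y):=\sum_kH_k(y)h_n(k).$$
All constants below are independent of $n\ge1$. By (6), as $y\to+\infty$,
$$g_n(y)-U_n(y)=\theta^{-1}e^{1-y}\big(g_n''(y)-\kappa g_n'(y)\big)+O(e^{-3y/2}).\tag{15}$$
We show that analyticity would make this exponentially small term almost single-valued on a large annulus. The iterated logarithms in $g_n'$ do not allow that.

**Step 1: an entire approximation.** We claim that there are entire functions $V_n$, bounded constants $\alpha_n$ and an integer $d$ such that
$$|V_n(y)|\le C(1+|y|)^d\max(1,e^{-\operatorname{Re}y}),\qquad y\in\mathbb C,\tag{16}$$
$$U_n(y)-V_n(y)=e^{-y}\big(\alpha_n/y+O(y^{-2})\big),\qquad y\to+\infty.\tag{17}$$
Let $\hat h_n(t):=\sum_{j\ge1}h_n(j)t^{-j-1}$ for $|t|>1$. From $h_n=Qh_{n-1}$ we obtain
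$$\hat h_n(t)=\frac1{2\pi i}\oint_{|s|=2}\frac{f_s(1/t)-1}{t}\,\hat h_{n-1}(s)\,ds,\qquad f_s(u):=1+\sum_{j\ge1}Q_j(s)u^j .$$
The hypergeometric function $f_s$ solves $u(1-u)f'+(\theta-1-\theta su)f=\theta-1$. The singularities of this equation are regular. So $f_s$ continues to $\mathbb C\setminus[1,\infty)$, and across the cut from either side, with at most power growth at $1$ and $\infty$. These bounds are uniform on $|s|=2$, where $|\hat h_{n-1}|\le C$.

Thus $\hat h_n$ is holomorphic off $[0,1]$, and $|\hat h_n(t)|\le C\operatorname{dist}(t,\{0,1\})^{-C}$ near this segment. Its boundary values on $(0,1)$ have locally bounded derivatives, uniformly in $n$. Moreover,
$$U_n(y)=\frac1{2\pi i}\oint A(\theta(t-1))\,e^{\theta(t-1)(y-1)}\,\hat h_n(t)\,dt$$
along any contour around $[0,1]$.

If $\theta\le1$, take $V_n=U_n$ and $\alpha_n=0$. A contour at distance $1/(1+|y|)$ from $[0,1]$ gives (16).

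If $\theta>1$, let the contour touch both sides of the cut at $t_0=1-1/\theta$. Let $V_n$ be the integral over the part that surrounds $[t_0,1]$. Then (16) follows in the same way. Collapse the remaining part onto $[t_0/2,t_0]$ and close it in $\operatorname{Re}t\le t_0/2$. Integration by parts gives (17).

**Step 2: a polynomial bound.** Suppose that $\varphi$ is analytic on $[a,b]\subset(1,\infty)$. Consider the slit annulus
$$\mathcal A_n(a,b):=\{E_n(a)\le|y|\le E_n(b),\ |\arg y|\le\pi\},$$
with the two sides of the slit distinguished. For $n\ge2$, $L_{n-1}$ is holomorphic in $\operatorname{Re}\zeta>1$ and satisfies $|L_{n-1}'(\zeta)|\le1/|\zeta|$ there. So on $\mathcal A_n(a,b)$ we have $|L_n(y)-L_n(|y|)|\le\pi/E_{n-1}(a)$. For large $n$, the function $g_n=\varphi\circ L_n$ therefore extends holomorphically to $\mathcal A_n(a,b)$, with a uniform bound.

Put $F_n(y):=e^y(g_n(y)-V_n(y))$. By (16), $|F_n(y)|\le C|y|^d\max(1,e^{\operatorname{Re}y})$ on $\mathcal A_n(a,b)$. For real $y=E_n(\rho)$ with $\rho\in[a,b]$, we have $yg_n'(y)=\varphi'(\rho)/E_{n-1}'(\rho)$. Also $g_n''(y)=O(y^{-2})$ by Lemma 5.1(b). So (15) and (17) give
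$$yF_n(y)=\alpha_n-\frac{e\kappa}\theta\,\frac{\varphi'(\rho)}{E_{n-1}'(\rho)}+O(1/y).\tag{18}$$

Consider the quarter annulus $0\le\arg y\le\pi/2$ with radii $r_a=E_n(a)$ and $r_b=E_n(b)$. The subharmonic function $\log|y^{-d}F_n(y)|$ is at most $C$ on the straight sides, and at most $C+|y|$ on the arcs. By the maximum principle it is bounded by
$$C+\frac{\cos\frac32(\arg y-\frac\pi4)}{\cos\frac{3\pi}8}\Big(r_a^{5/2}|y|^{-3/2}+r_b^{-1/2}|y|^{3/2}\Big).$$
The lower quarter is symmetric. By Lemma 5.1(a), for any $a<a_1<b_1<b$ and large $n$,
$$|F_n(y)|\le C|y|^d\qquad\text{on }\mathcal A_n(a_1,b_1).\tag{19}$$

**Step 3: $\varphi$ is constant on $(a,b)$.** Choose $a_1<\rho_1<\rho_2<b_2<b_1$, and let $E_n(\rho_1)\le y\le E_n(b_2)$. Write $F_n(y)$ as the Cauchy integral over the boundary of $\mathcal A_n(a_1,b_1)$, and use (19) and Lemma 5.1(a).

On the outer circle, expand $1/(\zeta-y)$ in powers of $y$. This circle contributes a polynomial of degree at most $d$, plus $O(y^{d+1}/E_n(b_1))=O(y^{-2})$.

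Since $V_n$ is entire, the jump of $F_n$ across the slit is $O(e^{-|\zeta|})$. On the slit and the inner circle, $1/(\zeta-y)=-1/y+O(|\zeta|/y^2)$. Together they contribute a constant multiple of $1/y$, plus $O(E_n(a_1)^{d+2}/y^2)=O(y^{-3/2})$.

Therefore $yF_n(y)=P_n(y)+O(y^{-1/2})$, where $P_n$ is a polynomial of degree at most $d+1$. By (18), $P_n$ is bounded on $[E_n(b_2)/2,E_n(b_2)]$. Hence $P_n(y)=P_n(0)+O(y/E_n(b_2))$. Compare (18) at $\rho_1$ and $\rho_2$. Since $\kappa\ne0$,
$$\frac{\varphi'(\rho_1)}{E_{n-1}'(\rho_1)}-\frac{\varphi'(\rho_2)}{E_{n-1}'(\rho_2)}=O\big(E_n(\rho_1)^{-1/2}\big).$$
Multiply by $E_{n-1}'(\rho_1)$ and let $n\to\infty$. Lemma 5.1(a) gives $\varphi'(\rho_1)=0$. The point $\rho_1$ can be chosen arbitrarily in $(a,b)$.

**Step 4: constancy spreads to the left.** Subtract a constant from $h$, so that $\varphi=0$ on $[a,b]$. Step 2 then applies with the zero extension of $g_n$, and $F_n=-e^yV_n$ is entire. By (19) and the maximum principle, $|F_n|\le CE_n(a_1)^d$ on the disc $|y|\le E_n(a_1)$.

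Let $L(a_1)<\rho<a_1$ and $y=E_n(\rho)$. Then $\log E_n(a_1)<E_n(L(a_1))=o(y)$, so $V_n(y)\to0$. By (15) and (17), $\varphi(\rho)=g_n(y)=V_n(y)+o(1)$. Hence $\varphi$ vanishes on $(L(a),b)$. Repeating the argument, it vanishes on $(1,b)$.

**Step 5: the contradiction.** Let $j$ be the least index with $h(j)\ne0$, and let $\rho=L_n(2)$. Then $N^*(\rho)$ has law $p(2)Q^n$. Therefore
$$\mathbb P\{N^*(\rho)=j\}\ge q_j^n\,p_j(2),$$
and $p_j(2)>0$ by Theorem 2.4. Any $j$ given players other than the first all survive a round with probability at most $q_{j+1}$. So
$$\mathbb P\{N^*(\rho)>j\}\le q_{j+1}^n\,\mathbb E\binom{N^*(2)-1}{j}.$$
Since $q_{j+1}<q_j$, we get $\varphi(L_n(2))\ne0$ for large $n$. This contradicts Step 4.

Finally, $\mathbb P\{S_k^*\le\rho\}=\mathbb P\{N^*(\rho)\ge k\}$. Also $\mathbb P\{T^*(\rho)=k\}=\mathbb Eh(N^*(L_{k-1}(\rho)))$ with $h(j)=\mathbf 1\{j\ge2\}\,\mathbb P\{K(j)=1\}$. As $L_{k-1}$ is an analytic diffeomorphism of $(1,\infty)$, the remaining assertions follow. ∎

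## 5 Appendix

### 5.1 Iterated exponentials and logarithms

**Lemma 5.1.** *Let $1<a<b$.*

*(a) The sequence $E_n(a)$ eventually grows at least geometrically, and $E_n(a)^C=o(E_n(b))$ for every $C$. Moreover, $E_{n-1}'(a)=E_n(a)^{o(1)}$ and $E_n'(a)=o(E_n'(b))$.*

*(b) If $n\ge1$ and $L_n(y)\ge a$, then $L_n'(y)\le1/y$ and $|L_n''(y)|\le C_aL_n'(y)/y$.*

*(c) The function $\omega$ is nonincreasing, $x\omega(x)=\omega(L(x))$ for $x\ge e$, and $\omega(x)\le C\omega(2x)$. For large $x$, $\omega(x)\ge cx^{-1}(\log x)^{-C}$ and $1/\omega(x)\asymp x\log x\log\log x\cdots$.*

*Proof.* (a) Since $E(x)>x$ for $x>1$, we have $E_n(a)\to\infty$, and the sequence eventually at least doubles at each step. We have $E_n'=E_1\cdots E_n$, so $E_n(b)-E_n(a)\to\infty$. Exponentiating twice gives $\log E_n(b)/\log E_n(a)\to\infty$. Also $\log E_{n-1}'(a)\le n\log E_{n-1}(a)=o(\log E_n(a))$.

(b) Use $L_n''=-L_n'\sum_{i=1}^nL_i'$ and $L_i'(y)\le a^{1-i}/y$.

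(c) The first two claims follow from the product formula. Between the points $E_n(2)$ we have $-\omega'/\omega\le2/x$, and at those with $n\ge1$ the function drops by a factor $e$. An interval $(x,2x]$ contains at most one such point. This gives the doubling bound. It implies $\omega(y)\ge cy^{-C}$, and hence the lower bound.

Let $l_i$ be the $i$-fold logarithm of $x$, and let $i_0$ be the first index with $l_{i_0}<e$. By induction, $0\le L_i(x)-l_i\le2$ for $i\le i_0$. Thus $n_x\in\{i_0,i_0+1\}$. Since $\sum_{i<i_0}1/l_i$ is bounded, the two products are comparable. ∎

### 5.2 Series along towers

Smoothness arguments of the following kind appear in Walker's work on generalized logarithms [13]. We use only elementary properties of Poisson processes elsewhere, for which see [8].

**Lemma 5.2.** *Let $G$ be a $C^\infty$ map from $(1,\infty)$ to a Banach space, with $\|G^{(m)}(t)\|=O(e^{-ct})$ as $t\to\infty$ for each $m$. Let $\mathcal B_n$ be linear contractions. Then $\sum_{n\ge1}\mathcal B_nG(E_n(y))$ is $C^\infty$ on $(1,\infty)$, and each of its derivatives is $O(e^{-cE(y)/2})$.*

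*Proof.* By induction, $E_n^{(m)}$ is a polynomial in $E_1,\dots,E_n$ of degree at most $mn$, with nonnegative coefficients that sum to at most $(mn)^m$. Fix $y_0>1$. For $y\ge y_0$, the chain rule bounds the $m$-th derivative of the $n$-th term by $C_mn^mt^{mn}e^{-ct}$, where $t=E_n(y)$. For all but finitely many $n$ we have $t\ge E_n(y_0)\ge n^3$. So this bound is at most $C_m'2^{-n}e^{-ct/2}$, which is summable uniformly in $y\ge y_0$. ∎

## References

1. G. Alsmeyer, Z. Kabluchko, A. Marynych. A leader-election procedure using records. *Ann. Probab.* 45 (2017), 4348–4388; arXiv:1512.04750.
2. G. Alsmeyer, Z. Kabluchko, A. Marynych. Leader election using random walks. *ALEA* 13 (2016), 1095–1122.
3. J. A. Fill, H. M. Mahmoud, W. Szpankowski. On the distribution for the duration of a randomized leader election algorithm. *Ann. Appl. Probab.* 6 (1996), 1260–1283.
4. S. Goldstein. Maximal coupling. *Z. Wahrsch. Verw. Gebiete* 46 (1979), 193–204.
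5. R. Grübel, K. Hagemann. Leader election: a Markov chain approach. arXiv:1604.03047.
6. P. Jacquet, W. Szpankowski. Analytical depoissonization and its applications. *Theoret. Comput. Sci.* 201 (1998), 1–62.
7. S. Janson, C. Lavault, G. Louchard. Convergence of some leader election algorithms. *Discrete Math. Theor. Comput. Sci.* 10 (2008), 171–196.
8. G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
9. A. Marynych. On the asymptotics of moments of linear random recurrences. *Theory Stoch. Process.* 16 (2010), 106–119.
10. M. Möhle. Asymptotic results for coalescent processes without proper frequencies and applications to the two-parameter Poisson–Dirichlet coalescent. *Stochastic Process. Appl.* 120 (2010), 2159–2173.
11. J. Najnudel, J. Pitman. Feller coupling of cycles and Poisson spacings. arXiv:1907.09587.
12. F. W. J. Olver. *Asymptotics and Special Functions.* Academic Press, 1974.
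13. P. Walker. Infinitely differentiable generalized logarithmic and exponential functions. *Math. Comp.* 57 (1991), 723–733.
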